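# Frozen-in light dark matter in vector-scalar portals as a target for COSI and AMEGO-X

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Compton Spectrometer and Imager (COSI) and the proposed AMEGO-X mission will search for annihilating dark matter (DM) at MeV energies. Existing forecasts for vector-scalar portals rest on thermal relics, which cosmology excludes below a few MeV. In this work, we extend them to frozen-in DM and determine where these models can give a two-photon line. We show that the line attributed to an axial $Z'$ cancels for every charge assignment allowed with one Higgs doublet. The remaining scalar contribution is more than a hundred times too faint for COSI unless the singlet lies just above the DM pair threshold. When either mediator lies there, within about one part in $10^6$, the Galactic rate is fixed by the relic abundance. On the $Z'$ pole it reaches $\langle\sigma v\rangle\simeq7\times10^{-27}({\rm MeV}/m_\chi)^2\,{\rm cm^3/s}$, ten orders of magnitude above non-resonant freeze-in and the largest value that freeze-in permits. The corresponding electron coupling is $2\times10^{-13}$, more than three orders of magnitude below the freeze-in target previously proposed for AMEGO-X. The 511 keV flux exceeds the observed one below 9 MeV and stays above the COSI line sensitivity up to 30 MeV. On the scalar pole, mixing angles near $10^{-9}$ give up to a third of the bulge 511 keV emission, and angles near $10^{-8}$ give a sub-MeV line at the COSI sensitivity.

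## 1 Introduction

All the evidence for dark matter (DM) is gravitational, and its mass remains unknown. A gamma-ray line from DM annihilation would measure that mass directly. COSI, which will survey the 0.2–5 MeV sky from 2027, is expected to improve on current line searches by more than an order of magnitude [2, 3]. The proposed AMEGO-X mission would add continuum sensitivity over a wider band [4].

Dutra, Siqueira and Venters [1] estimated the reach of both telescopes for a Dirac fermion $\chi$ coupled to a gauge boson $Z'$ and to the singlet scalar $h'$ that gives them mass. They found that COSI would go beyond the cosmic microwave background (CMB) limits along much of the freeze-out curve, and that axial couplings would allow line searches for sub-MeV DM. The $Z'$ resonance remained largely beyond COSI. Freeze-in appeared only as a possibility for AMEGO-X, with vector-like DM and a gauge coupling near $10^{-9}$.

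Their benchmarks are thermal relics of 0.4 and 1 MeV. Big Bang nucleosynthesis (BBN) and the effective number of neutrinos, $N_{\rm eff}$, exclude such relics in the standard cosmology [5, 6]. Freeze-in [7] avoids these limits, but its couplings are normally too small to give an annihilation signal. It is therefore open whether these models contain a signal for COSI with a consistent cosmological history.

In this work, we show that they do. We first prove that the two-photon line can be observable only if $h'$ lies just above the pair threshold. We then show that a mediator in this position makes frozen-in DM visible, because the coupling that sets the relic abundance also sets the Galactic rate. The price is a tuned mediator mass, for which we offer no dynamical explanation. All our calculations are analytic, and the instrument sensitivities are taken from the literature.

Sec. 2 defines the models and Sec. 3 derives the annihilation rates. Secs. 4 and 5 cover indirect detection and the other constraints. We present the results in Sec. 6, compare them with earlier work in Sec. 7, and conclude in Sec. 8. Appendix A contains the freeze-in integrals.

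## 2 Vector-scalar portal models

We use the Lagrangian of Ref. [1]. The Standard Model (SM) is extended by a $U(1)_X$ with coupling $g_X$ and gauge field $B'$. The doublet $\Phi$ and a singlet $\Phi_s$ have charges $X_\Phi$ and $X_s\neq0$, and vacuum expectation values $v=246$ GeV and $v_s$. The DM mass comes from $y_\chi\Phi_s\overline{\chi_L}\chi_R$. With $s_\alpha$ and $c_\alpha$ the sine and cosine of the scalar mixing angle,

$$
m_\chi=\frac{y_\chi v_s}{\sqrt2},\qquad m_{Z'}\simeq g_XX_sv_s,\qquad \lambda_{hs}=\frac{s_\alpha c_\alpha(m_h^2-m_{h'}^2)}{v\,v_s},\tag{2.1}
$$

where $\lambda_{hs}$ multiplies $|\Phi|^2|\Phi_s|^2$. Both mediators are lighter than 1 GeV.

In the basis $(Z^0,B')$, with $g_Z^2=g^2+g'^2$, the vector mass matrix is

$$
M^2=v^2\,ww^T+v_s^2\,w_sw_s^T,\qquad w=\begin{pmatrix}-g_Z/2\\ g_XX_\Phi\end{pmatrix},\qquad w_s=\begin{pmatrix}0\\ g_XX_s\end{pmatrix}.\tag{2.2}
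$$

A SM fermion of weak isospin $t_{3f}$ has axial couplings $a_f=(g_Zt_{3f}/2,\;g_XA_f^X)^T$, with $A_f^X=(X_{f_L}-X_{f_R})/2$. Gauge invariance of the Yukawa terms requires $A_f^X=-t_{3f}X_\Phi$ and $A_\chi=X_s/2$. Hence

$$
a_f=-t_{3f}\,w,\qquad a_\chi=\tfrac12\,w_s.\tag{2.3}
$$

Ref. [1] states the same conditions. The charged leptons of its $U(1)_A$ benchmark satisfy them, but the tabulated $u_R$ charge would need a second doublet. We return to extra doublets in Sec. 3.1.

For a mediator $R=h'$ or $Z'$, we measure the distance from the pair threshold by

$$
\delta=1-\frac{4m_\chi^2}{m_R^2}.\tag{2.4}
$$

Near threshold, $\delta\simeq(m_R-2m_\chi)/m_\chi$. For $0<\delta\ll1$, the widths into fermions are

$$
\Gamma_{h'\to\chi\bar\chi}=\frac{c_\alpha^2m_\chi^2m_{h'}}{8\pi v_s^2}\,\delta^{3/2},\qquad
\Gamma_{Z'\to\chi\bar\chi}=\frac{g_X^2V_\chi^2m_{Z'}}{8\pi}\,\delta^{1/2},\tag{2.5}
$$

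$$
\Gamma_{h'\to ee}=\frac{s_\alpha^2m_e^2m_{h'}}{8\pi v^2}\,\beta_e^3,\qquad
\Gamma_{Z'\to ee}=\frac{g_e^2m_{Z'}}{24\pi}\,\beta_e(3-\beta_e^2).\tag{2.6}
$$

Here $V_\chi=(X_{\chi_L}+X_{\chi_R})/2$, $\beta_e^2=1-m_e^2/m_\chi^2$, and $g_e$ is the vector coupling of the $Z'$ to electrons. As in Ref. [1], we take $V_\chi=3$ and $X_s=2$.

The two-photon width is

$$
\Gamma_{h'\to\gamma\gamma}=\kappa\,s_\alpha^2m_{h'}^3,\qquad \kappa=\frac{\alpha_{em}^2|C|^2}{256\pi^3v^2}=1.11\times10^{-13}\,|C|^2\ {\rm GeV^{-2}}.\tag{2.7}
$$

Far below the electron threshold, $C=50/27$ once pion and kaon loops are included [8]. Restoring the electron form factor at $\sqrt s=2m_\chi$ gives

$$
C=\frac{14}{27}+2z_e\left[1+(1-z_e)\arcsin^2z_e^{-1/2}\right],\qquad z_f=\frac{m_f^2}{m_\chi^2},\tag{2.8}
$$

continued analytically to $z_e<1$. One finds $|C|^2=4.5$ at $m_\chi=0.4$ MeV, and $|C|<3$ throughout the COSI band.

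## 3 Gamma rays from light dark matter annihilation

For Dirac DM giving $N_\gamma$ photons per annihilation, the flux is

$$
\mathcal F=\frac{N_\gamma J\langle\sigma v\rangle}{16\pi m_\chi^2}
=2.0\times10^{-6}\,{\rm cm^{-2}s^{-1}}\;N_\gamma J_{23}\,\frac{\langle\sigma v\rangle}{10^{-33}\,{\rm cm^3/s}}\left(\frac{\rm MeV}{m_\chi}\right)^2,\tag{3.1}
$$

where $J=\int d\Omega\,dl\,\rho^2=J_{23}\times10^{23}\,{\rm GeV^2cm^{-5}}$. The value $J_{23}\simeq1$ is typical of an Einasto halo within $10^\circ$ of the Galactic Center.

We take a Maxwellian halo with $v_0=220$ km/s, truncated at $v_{\rm esc}=800$ km/s. Away from the cutoff, the relative velocity $u$ has the distribution

$$
p(u)\,d^3u=(2\pi v_0^2)^{-3/2}e^{-u^2/2v_0^2}\,d^3u.\tag{3.2}
$$

### 3.1 Vector exchange

In unitary gauge, the propagator of $(Z^0,B')$ at $q^2=s$ is

$$
-i\left[\left(g_{\mu\nu}-\frac{q_\mu q_\nu}{s}\right)(s-M^2)^{-1}-\frac{q_\mu q_\nu}{s}(M^2)^{-1}\right].\tag{3.3}
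$$

The first term carries unit angular momentum, so by the Landau–Yang theorem it cannot produce two real photons. The second couples to the divergences of the currents. The vector currents are conserved, and the axial currents of $\chi$ and $f$ interact with strength

$$
G_f=a_\chi^T(M^2)^{-1}a_f.\tag{3.4}
$$

The divergence of the DM axial current is $2m_\chi\bar\chi i\gamma_5\chi$. The two-photon matrix element of the divergence for $f$ equals that of $(\alpha_{em}/2\pi)N_cQ_f^2P_fF_{\mu\nu}\tilde F^{\mu\nu}$, with $P_f=1-z_f\arcsin^2z_f^{-1/2}$. The s-wave cross-section is then

$$
\langle\sigma v\rangle_{\gamma\gamma}=\frac{\alpha_{em}^2m_\chi^2}{4\pi^3}\Big|\sum_fN_cQ_f^2\,G_fP_f\Big|^2.\tag{3.5}
$$

For a single fermion, this reproduces the s-wave term in Eq. (3.10) of Ref. [1] if $G_f$ is replaced by its unmixed value, $g_X^2A_\chi A_f^X/m_{Z'}^2$.

The mixing cannot be dropped. Let $W$ be the invertible $2\times2$ matrix with columns $vw$ and $v_sw_s$. Eq. (2.2) says $M^2=WW^T$, so $W^T(M^2)^{-1}W$ is the identity. Its off-diagonal entry, together with Eq. (2.3), gives

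$$
G_f=-\tfrac12\,t_{3f}\;w_s^T(M^2)^{-1}w=0.\tag{3.6}
$$

The axial line therefore vanishes for every SM fermion, every allowed charge assignment, and all $g_X$ and $m_{Z'}$. Since it is the coefficient of the current that vanishes, QED and QCD corrections to its matrix element do not restore the line. Kinetic mixing changes only the first term of Eq. (3.3).

Charged fermions added to cancel anomalies can take their mass $m_F$ from $\Phi_s$. They have $|G_F|=1/4v_s^2$ and $|P_F|\simeq m_\chi^2/3m_F^2$. For $m_F>100$ GeV, a Yukawa coupling below $\sqrt{4\pi}$ and $m_\chi\le5$ MeV, a fermion of unit charge contributes less than $10^{-53}\,{\rm cm^3/s}$.

A second doublet with heavy physical scalars allows $G_e\neq0$, but it does not rescue the sub-MeV line from the electron loop. The same term of Eq. (3.3) gives the spin-zero partial wave of $e^+e^-\to\chi\bar\chi$, with $\sum|\mathcal M|^2=64G_e^2m_e^2m_\chi^2$ for any $m_{Z'}$. At temperatures $T\gg m_e$, the reaction density is $\sum|\mathcal M|^2T^4/128\pi^5$. Other partial waves only add to it. Dividing by $n_\chi^{\rm eq}=2T^3/\pi^2$ and using Eq. (3.5), the equilibration rate obeys

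$$
\Gamma_{\rm eq}\ge\frac{m_e^2\,T}{\alpha_{em}^2P_e^2}\,\langle\sigma v\rangle_{\gamma\gamma}.\tag{3.7}
$$

For $m_\chi<m_e$ we have $|P_e|<\pi^2/4-1$. A line with $\langle\sigma v\rangle_{\gamma\gamma}\ge10^{-34}\,{\rm cm^3/s}$, the best COSI reach in Ref. [1], then implies $\Gamma_{\rm eq}/H\gtrsim20$ at $T=2$ MeV. The DM would be in equilibrium at the onset of BBN, which is excluded [5, 6].

### 3.2 Scalar exchange

Let $\beta=u/2$ be the DM speed in the center-of-mass frame, so that $s=4m_\chi^2/(1-\beta^2)$. Exchange of $h'$ gives

$$
\sigma_{\gamma\gamma}u=\sigma_0\,\frac{\beta^2s^2}{(s-m_{h'}^2)^2+m_{h'}^2\Gamma^2}\le\sigma_0\,\frac{\beta^2(1-\delta)^2}{(\beta^2-\delta)^2},\qquad
\sigma_0=\kappa\left(\frac{s_\alpha c_\alpha m_\chi}{v_s}\right)^2.\tag{3.8}
$$

Including $h$ multiplies the amplitude by $(m_h^2-m_{h'}^2)/(m_h^2-s)\simeq1$.

The ratio $s_\alpha/v_s$ also controls the decay of the Higgs boson into longitudinal $Z'$ pairs,

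$$
\Gamma_{h\to Z'Z'}=\frac{s_\alpha^2m_h^3}{32\pi v_s^2}.\tag{3.9}
$$

A width of 1 MeV would lower the Higgs signal strength to 0.8 or less, against a measured $1.05\pm0.06$ [9]. Hence $|s_\alpha|/v_s<2.3\times10^{-4}\,{\rm GeV^{-1}}$.

If $\delta\le0$ or $\delta\ge2\beta^2$, then $(1-\delta)/|\beta^2-\delta|\le1/\beta^2$, and Eq. (3.8) gives $\sigma_{\gamma\gamma}u\le4\sigma_0/u^2$. In the halo, $\beta\le v_{\rm esc}$ and $\langle u^{-2}\rangle=v_0^{-2}$. Therefore, **outside the interval $0<\delta<1.5\times10^{-5}$**,

$$
\langle\sigma v\rangle_{\gamma\gamma}<5\times10^{-37}\,|C|^2\left(\frac{m_\chi}{\rm MeV}\right)^2{\rm cm^3/s},\qquad
\mathcal F_{\gamma\gamma}<2\times10^{-8}J_{23}\ {\rm cm^{-2}s^{-1}}.\tag{3.10}
$$

This holds at leading order in the dark couplings, for all charges and all $m_\chi\le5$ MeV. It makes no assumption about the cosmological history.

### 3.3 Annihilation on a threshold pole

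Inside that interval, halo pairs with $u=u_R\equiv2\sqrt\delta$ can produce the mediator on shell. Let $g_R$ be its number of spin states, $\Gamma$ its total width, and $B_\chi$ its branching fraction into DM. The cross-section into a final state $f$ is

$$
\sigma_f=\frac{16\pi}{m_\chi^2u^2}\,\frac{g_R}{4}\,\frac{m_R^2\,B_\chi\Gamma\,\Gamma_f}{(s-m_R^2)^2+m_R^2\Gamma^2}.\tag{3.11}
$$

Our benchmarks have $\Gamma/(m_\chi\delta)<10^{-14}$, so the narrow-width limit applies. With $s\simeq4m_\chi^2+m_\chi^2u^2$ and $\delta_D$ the Dirac distribution,

$$
\sigma_fu=\frac{4\pi^2g_RB_\chi\Gamma_f}{m_\chi^3u^2}\,\delta_D(u-u_R).\tag{3.12}
$$

Evaluating the cross-section at one representative velocity misses this term. Averaging it gives

$$
\langle\sigma v\rangle_f=\frac{16\pi^3g_RB_\chi\Gamma_f}{m_\chi^3}\,p(u_R)=8.0\times10^{10}\;\eta\;\frac{g_RB_\chi\Gamma_f}{m_\chi^3},\tag{3.13}
$$

where

$$
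\eta=\left(\frac{220\ {\rm km/s}}{v_0}\right)^3e^{-2\delta/v_0^2}.\tag{3.14}
$$

The first equality in Eq. (3.13) holds for any isotropic $p(u)$. For our halo, $\eta=0.96$, $0.69$ and $0.024$ at $\delta=10^{-8}$, $10^{-7}$ and $10^{-6}$. We work in this range.

When $B_\chi\simeq1$, the rate no longer depends on $g_X$, $y_\chi$ or $v_s$. On the scalar pole, Eqs. (2.6) and (2.7) give

$$
\langle\sigma v\rangle_{\gamma\gamma}=8.2\times10^{-19}\,\eta\,|C|^2s_\alpha^2\ {\rm cm^3/s},\tag{3.15}
$$

$$
\langle\sigma v\rangle_{ee}=3.2\times10^{-13}\,\eta\,\beta_e^3s_\alpha^2\left(\frac{\rm MeV}{m_\chi}\right)^2{\rm cm^3/s}.\tag{3.16}
$$

The Higgs constraint does not limit these rates, because $v_s$ can be large.

## 4 Indirect detection constraints

The two-year, $3\sigma$ COSI requirement for narrow lines from point sources ranges from $1.2\times10^{-5}\,{\rm cm^{-2}s^{-1}}$ at 511 keV to $3\times10^{-6}\,{\rm cm^{-2}s^{-1}}$ at 1–2 MeV [2]. We adopt $\mathcal F_{\rm ref}=10^{-5}\,{\rm cm^{-2}s^{-1}}$. Source extension and instrumental lines make this uncertain by a factor of a few. The bound (3.10) is more than a hundred times below even the best of these figures.

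For the continuum from $e^+e^-\gamma$, we use the forecasts of Ref. [1] without rederiving them. There, AMEGO-X reaches $10^{-33}\,{\rm cm^3/s}$ at $m_\chi=1$ MeV, and COSI can surpass the s-wave CMB limit between 1 and 10 MeV.

Positrons also give a 511 keV line. We assume that they stop within the observed region and form positronium, so that $N_\gamma=1/2$. The measured bulge flux is $(0.96\pm0.07)\times10^{-3}\,{\rm cm^{-2}s^{-1}}$ [10], and we call a model excluded only if it exceeds this total. Fits to the longitude profile give stronger limits that depend on positron transport [11]. A DM contribution between $\mathcal F_{\rm ref}$ and the total is bright enough for COSI, but it must be separated from astrophysical positrons.

The CMB requires $f_{\rm eff}\langle\sigma v\rangle/m_\chi<3.5\times10^{-31}\,{\rm cm^3s^{-1}MeV^{-1}}$ at recombination, with $f_{\rm eff}$ the deposition efficiency [1]. Frozen-in DM has speeds of order $T/m_\chi\lesssim10^{-6}$ at that time, far below $u_R\ge2\times10^{-4}$. Only the tail of Eq. (3.11) contributes. For $\delta\sim v_0^2$, it is smaller than Eq. (3.13) by a factor of order $\Gamma/(m_\chi\delta)$ or less. The CMB limit is therefore irrelevant here.

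## 5 Other constraints on the parameter space

### 5.1 Relic abundance

We assume that the dark sector starts empty, with no scalar condensate. The yield $Y$ of $\chi$ and $\bar\chi$ per unit entropy must satisfy $m_\chi Y=0.437$ eV. On a threshold pole, the plasma produces mediators, which later decay into DM.

**Vector pole.** Production proceeds by inverse decays at $T\sim m_\chi$. We take $s_\alpha$ small enough for scalar production to be negligible. Appendix A gives

$$
Y=\frac{135\,M_{\rm Pl}}{16\pi^3(1.66)\,g_*^{3/2}}\,\frac{3B_\chi\Gamma_{\rm SM}}{m_\chi^2},\tag{5.1}
$$

where $\Gamma_{\rm SM}$ is the total $Z'$ width into SM particles and $M_{\rm Pl}=1.22\times10^{19}$ GeV. Plasma effects change such yields by tens of percent [12]. For $g_*=10.75$ and $b_e=\Gamma_{Z'\to ee}/\Gamma_{\rm SM}$, the relic abundance requires

$$
3B_\chi\Gamma_{\rm SM}=7.7\times10^{-27}m_\chi,\qquad g_e\simeq2.2\times10^{-13}\sqrt{b_e/B_\chi}.\tag{5.2}
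$$

**Scalar pole.** Here we take the SM fields to be neutral under $U(1)_X$. For $v_s\gg v$, the portal reduces to $\lambda_{hs}v_s\,\phi_s|\Phi|^2$, with $\phi_s$ the radial mode of $\Phi_s$. Ref. [8] computed the freeze-in yield of a light scalar with this coupling. It is dominated by electroweak temperatures and equals

$$
Y_{h'}=k\,s_\alpha^2,\qquad k=(2.8\text{–}5.2)\times10^{11}.\tag{5.3}
$$

Pair production, including $h\to h'h'$ and $h\to Z'Z'$, is smaller by a factor of order $v^2/v_s^2$. With $Y=2Y_{h'}$ and $k_0=4\times10^{11}$,

$$
s_\alpha=7.4\times10^{-10}\left(\frac{\rm MeV}{m_\chi}\right)^{1/2}\left(\frac{k_0}{k}\right)^{1/2}.\tag{5.4}
$$

If the reheating temperature $T_{\rm RH}$ is lowered below the electroweak scale, $k$ decreases continuously. Temperatures below 20 GeV contribute $k\gtrsim2.9\times10^9$ [8, 13], so $k\simeq3\times10^9$ is reached for some $T_{\rm RH}\lesssim20$ GeV.

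Table 1 lists three benchmarks with the observed abundance.

| | A | B | C |
|---|---|---|---|
| Pole | $h'$ | $h'$ | $Z'$ |
| $m_\chi$ [MeV] | 0.4 | 0.7 | 15 |
| $T_{\rm RH}$ | $\lesssim20$ GeV ($k=3\times10^9$) | 1 TeV ($k=k_0$) | $\gg m_{Z'}$ |
| Portal coupling | $s_\alpha=1.35\times10^{-8}$ | $s_\alpha=8.8\times10^{-10}$ | $g_e=2.2\times10^{-13}$ |
| $g_X$ | $2\times10^{-8}$ | $2\times10^{-8}$ | $10^{-9}$ |
| $v_s$ [GeV] | $10^5$ | $10^5$ | $1.5\times10^7$ |
| Mediator lifetime $\tau$ [s] | $4\times10^7$ | $8\times10^6$ | 0.2 |
| Visible branching fraction $B_{\rm em}$ | $3\times10^{-6}$ | $7\times10^{-4}$ | $1\times10^{-5}$ |

*Table 1: Benchmarks, all with $\delta=10^{-7}$. In C, the SM charges are a small multiple of hypercharge, which is equivalent to kinetic mixing and gives $b_e=1$.*

### 5.2 Theoretical constraints

All the new dimensionless couplings are far inside the perturbative unitarity bounds. The tree-level potential is bounded from below, since $\lambda,\lambda_s>0$ and $4\lambda\lambda_s-\lambda_{hs}^2=m_h^2m_{h'}^2/v^2v_s^2>0$, where $\lambda$ and $\lambda_s$ are the doublet and singlet quartics. In A and B, the thermal mass term $\lambda_{hs}T^2/6$ stays well below $m_{h'}^2/2$, and $H\ll m_{h'}$. The symmetry thus remains broken, and the singlet follows its minimum adiabatically.

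The anomalies of $\chi$ are canceled by a second fermion with the left and right charges interchanged and its own conserved number. We take it heavier than half of each mediator mass, so that it is not appreciably produced.

### 5.3 Cosmology, stars and direct detection

The dark sector never reaches equilibrium with the SM. Its yield is at most about $10^{-6}$, and its contribution to $N_{\rm eff}$ is negligible. Each DM particle inherits the velocity of a mediator heavier than 0.7 MeV, so the DM is cold.

Visible mediator decays release a fraction $B_{\rm em}$ of the DM energy density. Using $\rho_{\rm DM}/\rho_\gamma=1.14\,{\rm eV}/T$ and $t=1.32\,{\rm s}\,({\rm MeV}/T)^2$,

$$
\frac{\Delta\rho_\gamma}{\rho_\gamma}\simeq10^{-6}\,B_{\rm em}\left(\frac{\tau}{\rm s}\right)^{1/2}.\tag{5.5}
$$

This is $2\times10^{-8}$ for A and $2\times10^{-6}$ for B, below the spectral distortion limit of $6\times10^{-5}$ [14]. In both cases the decay products are too soft to dissociate deuterium. In C, the mediator decays before BBN. Later annihilations are estimated in Appendix A and are also harmless.

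Neutron star cooling gives the leading limit on $s_\alpha$ for $m_{h'}\lesssim0.7$ MeV [15], which is why we choose heavier scalars. SN1987A cooling probes $s_\alpha\gtrsim10^{-7}$ [16]. A recent reevaluation strengthens the cooling limit [17]. We have not recast it, and A may lie close to it. The strongest limits of Ref. [17] reach $s_\alpha\sim10^{-9}$ using visible decays. Benchmark B lies below that value, and its positron yield is further reduced by $B_{\rm em}$.

Eq. (3.13) with $f=\chi\bar\chi$ gives a self-interaction below $10^{-7}\,{\rm cm^2/g}$ for all three benchmarks. Their electron scattering cross-sections are below $10^{-65}\,{\rm cm^2}$, and their portal couplings are far beyond the reach of accelerators.

## 6 Results

We now eliminate the couplings between the Galactic rates and the relic abundance.

**Vector pole.** Eqs. (3.13) and (5.2) contain the same product $B_\chi\Gamma_{\rm SM}$. Hence

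$$
\langle\sigma v\rangle_{ee}=7.2\times10^{-27}\,\eta\,b_e\left(\frac{\rm MeV}{m_\chi}\right)^2{\rm cm^3/s},\tag{6.1}
$$

$$
\mathcal F_{511}=7\times10^{-4}\,\eta\,b_eJ_{23}\left(\frac{10\ {\rm MeV}}{m_\chi}\right)^4{\rm cm^{-2}s^{-1}}.\tag{6.2}
$$

The charges enter only through $b_e$, which is about $2/5$ for $U(1)_{B-L}$. Appendix A shows that Eq. (6.1) with $\eta=b_e=1$ is the largest halo cross-section into SM particles that frozen-in Dirac DM can have.

For $\eta b_eJ_{23}\simeq1$, the bulge flux excludes $1\lesssim m_\chi/{\rm MeV}\lesssim9$, and the signal exceeds $\mathcal F_{\rm ref}$ up to about 30 MeV. Both upper ends scale only as $(\eta b_eJ_{23})^{1/4}$. At 10 MeV, Eq. (6.1) is $20\,\eta b_ef_{\rm eff}$ times the CMB limit on a constant cross-section. The COSI continuum search of Ref. [1] therefore offers a second test that does not depend on positron transport. Benchmark C has $\langle\sigma v\rangle_{ee}=2.2\times10^{-29}\,{\rm cm^3/s}$ and $\mathcal F_{511}=1\times10^{-4}J_{23}\,{\rm cm^{-2}s^{-1}}$.

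**Scalar pole above the electron threshold.** Eqs. (3.16) and (5.4) give

$$
\langle\sigma v\rangle_{ee}=1.7\times10^{-31}\,\eta\,\beta_e^3\,\frac{k_0}{k}\left(\frac{\rm MeV}{m_\chi}\right)^3{\rm cm^3/s},\tag{6.3}
$$

$$
\mathcal F_{511}=1.7\times10^{-4}\,\eta\,\beta_e^3J_{23}\,\frac{k_0}{k}\left(\frac{\rm MeV}{m_\chi}\right)^5{\rm cm^{-2}s^{-1}}.\tag{6.4}
$$

For reheating above the electroweak scale, $k=k_0$ within 30%, and no adjustable coupling remains. The flux peaks at $m_\chi=\sqrt{8/5}\,m_e=0.65$ MeV, where it is $3.5\times10^{-4}\eta J_{23}\,{\rm cm^{-2}s^{-1}}$. For $\eta J_{23}\simeq1$, this is about a third of the bulge emission, and the flux exceeds $\mathcal F_{\rm ref}$ up to 1.7 MeV.

At 1 MeV, Eq. (6.3) is about $100\,\eta$ times the AMEGO-X reach quoted in Ref. [1]. Lower reheating temperatures only raise the signal. If that forecast is realized, AMEGO-X will test this mass for every reheating temperature and over our whole range of $\delta$. Benchmark B has $\langle\sigma v\rangle_{ee}=1.1\times10^{-31}\,{\rm cm^3/s}$ and $\mathcal F_{511}=2.3\times10^{-4}J_{23}\,{\rm cm^{-2}s^{-1}}$.

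**Scalar pole below the electron threshold.** The signal is now a line at $E_\gamma=m_\chi$. Its Doppler width is about 0.1%, below the COSI resolution. From Eqs. (3.1) and (3.15), it exceeds $\mathcal F_{\rm ref}$ when

$$
s_\alpha>\frac{1.0\times10^{-8}}{\sqrt{\eta J_{23}}}\left(\frac{m_\chi}{0.4\ {\rm MeV}}\right)\left(\frac{2.1}{|C|}\right).\tag{6.5}
$$

Imposing the relic abundance gives

$$
\langle\sigma v\rangle_{\gamma\gamma}=4.5\times10^{-37}\,\eta\,|C|^2\,\frac{k_0}{k}\,\frac{\rm MeV}{m_\chi}\ {\rm cm^3/s}.\tag{6.6}
$$

At 0.4 MeV and $k=k_0$, the flux is $1.3\times10^{-7}\eta J_{23}\,{\rm cm^{-2}s^{-1}}$, too faint for COSI. The line becomes accessible for $k\lesssim5\times10^9\,\eta J_{23}$, which requires reheating below the electroweak scale. Benchmark A has $\langle\sigma v\rangle_{\gamma\gamma}=4.6\times10^{-34}\,{\rm cm^3/s}$ and $\mathcal F_{\gamma\gamma}=1.2\times10^{-5}J_{23}\,{\rm cm^{-2}s^{-1}}$.

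Together with Eq. (3.10), this locates the two-photon signal of these models. A line from $\chi\bar\chi\to\gamma\gamma$ in the Galactic halo, seen by COSI, would fix $m_\chi=E_\gamma$ and imply $m_{h'}=2m_\chi$ to one part in $10^5$.

## 7 Comparison with previous limits

The closest work is Ref. [1]. Its sensitivities as functions of $\langle\sigma v\rangle$ are unaffected by our analysis, and we have not revisited its cascade, $h'\gamma$ or $Z'\gamma$ channels. Eq. (3.6) removes the limits on $g_X$ that it derives from the axial line. Ref. [1] also noticed an enhanced line at $m_{h'}=2m_\chi$, for $s_\alpha=0.1$ and $v_s=2$ GeV. That point violates the Higgs constraint, and $\delta=0$ falls under Eq. (3.10). On the threshold poles, the mixing angles we reach are five to six orders of magnitude below the smallest in its main results, $10^{-3}$. The electron coupling is more than three orders of magnitude below its proposed freeze-in target, and the DM need not be vector-like.

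The suppression of the axial couplings of a light $Z'$ with one doublet is known from Refs. [18, 19]. Related cancellations in DM annihilation were discussed for a heavy $Z'$ in Ref. [20]. Eq. (3.6) is the form this effect takes for the line. Eqs. (3.7) and (3.10) close the remaining possibilities considered here.

Resonant enhancement of halo annihilation was developed in Refs. [21–23]. Watanabe et al. [24] showed that thermal relics with a resonance at halo velocities can evade the CMB and be visible to COSI. In those studies, the abundance comes from freeze-out. Recent COSI forecasts for sub-GeV portals are given in Ref. [25]. What we add is the link between the threshold pole and freeze-in, which fixes the signals in Eqs. (6.1)–(6.6) and opens masses forbidden to thermal relics.

DM production from the decay of a frozen-in scalar was proposed in Ref. [26]. Annihilation signals of non-thermal DM in other settings were studied in Refs. [27, 28]. MeV DM as a source of the 511 keV line goes back to Ref. [29], and its thermal version conflicts with $N_{\rm eff}$ [30]. Eq. (6.4) gives a flux of the observed order of magnitude without that conflict.

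## 8 Conclusions

We have determined where vector-scalar portals can give a two-photon line for COSI, and have extended their indirect detection to frozen-in DM. With one Higgs doublet, vector exchange through SM loops gives no line for any charges. Scalar exchange stays below $2\times10^{-8}J_{23}\,{\rm cm^{-2}s^{-1}}$ unless the singlet lies just above the pair threshold.

On a threshold pole, the relic abundance predicts the signal. The $Z'$ pole attains the largest cross-section allowed for frozen-in DM. It is excluded between 1 and about 9 MeV, and remains bright enough for COSI up to about 30 MeV. The scalar pole gives a sizable part of the bulge 511 keV flux with standard reheating, and a sub-MeV line at the COSI sensitivity with lower reheating. These signals are compatible with BBN, $N_{\rm eff}$ and the CMB.

They require $\delta\lesssim10^{-6}$, and their normalization depends on the density and velocity dispersion of the inner halo. Turning the 511 keV targets into discovery forecasts will need a spatial analysis that includes positron transport and the astrophysical emission.

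## A Freeze-in and the largest halo cross-section

Let $\sigma(s)$ be the total annihilation cross-section into SM particles. With Maxwell–Boltzmann statistics, detailed balance gives the pair production rate per unit volume,

$$
\gamma(T)=\frac{T}{8\pi^4}\int ds\,(s-4m_\chi^2)\sqrt s\;\sigma(s)\,K_1(\sqrt s/T).\tag{A.1}
$$

We assume radiation domination from $T\gg m_\chi$ with constant $g_*$. The entropy density is $\mathfrak s=2\pi^2g_*T^3/45$, and $H=1.66\sqrt{g_*}\,T^2/M_{\rm Pl}$. Using $\int_0^\infty x^3K_1(x)\,dx=3\pi/2$,

$$
Y=2\int\frac{\gamma\,dT}{\mathfrak sHT}=\frac{135\,M_{\rm Pl}}{16\pi^5(1.66)\,g_*^{3/2}}\int ds\,\frac{s-4m_\chi^2}{s^{3/2}}\,\sigma(s).\tag{A.2}
$$

The non-relativistic part of the last integral is $m_\chi I/4$, with $I=\int\sigma u^3du$. For a threshold pole, Eq. (3.12) gives $I=4\pi^2g_RB_\chi\Gamma_{\rm SM}/m_\chi^3$, and Eq. (5.1) follows.

For arbitrary $\sigma(s)$, the relativistic part of the integral and any other production channel can only increase $Y$. The halo average satisfies $\langle\sigma v\rangle=4\pi\int\sigma u^3p(u)\,du\le4\pi p_{\max}I$. If the DM is not later depleted or diluted, we obtain

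$$
\langle\sigma v\rangle\le\frac{256\pi^6(1.66)\,g_*^{3/2}}{135}\,\frac{m_\chi Y}{M_{\rm Pl}\,m_\chi^2}\,p_{\max}=7.2\times10^{-27}\left(\frac{\rm MeV}{m_\chi}\right)^2{\rm cm^3/s}.\tag{A.3}
$$

The vector pole saturates this bound as $\eta\to1$. For comparison, a smooth s-wave cross-section $\sigma=2m_\chi^2\langle\sigma v\rangle/\beta s$ makes the integral in Eq. (A.2) equal to $\pi m_\chi\langle\sigma v\rangle/2$. It gives $\langle\sigma v\rangle=6\times10^{-37}({\rm MeV}/m_\chi)^2\,{\rm cm^3/s}$, ten orders of magnitude less.

Finally, we estimate the depletion after production by applying Eq. (3.13) with $v_0$ replaced by $T/m_\chi$. On the vector pole, the annihilation rate per particle is of order $10^{-10}\,{\rm s^{-1}}\exp(-2\delta m_\chi^2/T^2)$. Its time integral is of order $10^{-3}({\rm MeV}/m_\chi)^2(10^{-7}/\delta)$, so Eq. (5.1) is unaffected. For benchmark C, this fraction is smaller than $B_{\rm em}$. On the scalar pole, it is more than three orders of magnitude smaller than on the vector pole at the same mass.
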